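\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Incomplete data in planar tomography and oscillatory sets of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

A set of lines in the plane is shown to be the support of the Radon transform
of a nonzero compactly supported distribution if and only if it is the spectrum
of a linear pencil of two bounded self-adjoint operators. This solves the
uniqueness problem for tomographic data given on an arbitrary open set of
lines: either the data miss a positive Radon transform, or the object is
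recovered by an explicit formula. The spectra are oscillatory curves of finite
or infinite degree, and an example shows that the infinite degree cannot be
avoided.

\section{Introduction}

A compactly supported function in the plane is determined by its integrals over
all lines. In tomography the integrals are often measured only on an open set
$\mathrm{G}$ of lines, and the function is known to vanish outside a compact
convex set $\mathrm{D}$. The uniqueness problem for such data has been studied
one geometry at a time: limited angle, exterior data, truncated projections,
interior data (see \cite{N},\cite{CD},\cite{H}). Behind these cases is the
question of which sets of lines can be the support of a Radon transform. We
answer this question, and so solve the uniqueness problem for arbitrary
$\mathrm{G}$ and $\mathrm{D}$, in \S\S 2--5. Only the plane is considered.

The starting point is the method of Palamodov \cite{P}. If all zeros of a
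polynomial $p$ on the lines through some point are real, then the Residue
theorem evaluates the sum of $q/p^{\prime}$ over these zeros, and a separator
$q$ fixes the signs of the terms. In \cite{P} this gives positive masses that
exert no force in a cavity. In the dual plane the same sums are the moment
conditions for a positive Radon transform carried by the curve $p=0$. We show
that this mechanism accounts for every failure of uniqueness, provided the
degree of the curve is allowed to be infinite.

In particular, if the data miss some nonzero object, then they miss an object
whose Radon transform is nonnegative. Uniqueness is therefore equivalent to the
solvability of a linear inequality, and any solution of the inequality gives a
reconstruction formula (\S 4).

In \S 6 we find all supports that contain finitely many lines of each direction.
In \S 7 we extend H\"{a}gg's recent solution of the interior problem \cite{H} to
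regions that need not be convex or connected. It turns out that the lines
through three arbitrarily small discs inside a triangle can determine every
function supported in the triangle. In \S 8 we construct an open set of lines
that carries a nonzero Radon transform but contains no oscillatory curve of
finite degree.

\section{Oscillatory sets of lines}

Let $\omega=(\cos\theta,\sin\theta)$. The pairs $(\theta,t)$ and
$(\theta+\pi,-t)$ denote the line $\langle x,\omega\rangle=t$, and $\mathrm{M}$
is the manifold of all lines. The back projection of
$\psi\in C^{\infty}(\mathrm{M})$ and the Radon transform of a compactly
supported distribution $f$ in $\mathbb{R}^{2}$ are defined by
\[
\mathrm{R}^{\ast}\psi(x)=\frac{1}{2\pi}\int_{0}^{2\pi}
\psi(\theta,\langle x,\omega\rangle)\,\mathrm{d}\theta,\qquad
\langle\mathrm{R}f,\psi\rangle=\langle f,\mathrm{R}^{\ast}\psi\rangle .
\]
The functions
\[
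z=e^{2i\theta},\qquad w=te^{i\theta}
\]
separate the points of $\mathrm{M}$ and satisfy $\bar{z}=z^{-1}$,
$\bar{w}=z^{-1}w$. A \textit{polynomial on} $\mathrm{M}$ is a polynomial in
$z,z^{-1},w$. Put $\zeta=x_{1}+ix_{2}$. On the lines through $x$ we have
$w=(\zeta+\bar{\zeta}z)/2$, hence
\begin{equation}
\mathrm{R}^{\ast}(z^{-j}w^{k})=2^{-k}\binom{k}{j}\zeta^{k-j}\bar{\zeta}^{j},
\qquad 0\leq j\leq k, \label{bp}
\end{equation}
and $\mathrm{R}^{\ast}(z^{-j}w^{k})=0$ for all other integers $j$. For the same
reason
\begin{equation}
\mathrm{R}^{\ast}\left(zh(z,w)\right)=0\quad\text{for any entire function }h.
\label{zero}
\end{equation}

We call a compactly supported complex measure $g$ on $\mathrm{M}$
\textit{balanced} if $\int zh\,\mathrm{d}g=0$ for all $h\in\mathbb{C}[z,w]$. By
(\ref{zero}), any Radon transform that is a measure is balanced. Since
$z^{l}w^{j}=e^{i(2l+j)\theta}t^{j}$, a measure
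$g_{\theta}(\mathrm{d}t)\,\mathrm{d}\theta$ is balanced if for each $j$ the
moment $\int t^{j}g_{\theta}(\mathrm{d}t)$ is a trigonometric polynomial of
degree $\leq j$.

\textbf{Definition. }Let $p(\xi,t)$, $\xi\in\mathbb{R}^{2}$, be a real form of
degree $m\geq1$, monic in $t$, such that $p(\omega,\cdot)$ has $m$ simple real
zeros for almost all $\theta$. The set of lines $p(\omega,t)=0$ is called an
\textit{oscillatory curve}.

This is the notion of \cite{P}, taken in the dual projective plane with respect
to the point that represents the line at infinity. The zeros
$t_{1}(\theta)\leq\dots\leq t_{m}(\theta)$ are real and continuous for all
$\theta$. If they are simple and $q$ is a form of degree $m-1$, then
\begin{equation}
\sum_{k=1}^{m}t_{k}^{j}\,\frac{q(\omega,t_{k})}{p_{t}^{\prime}(\omega,t_{k})}
=-\mathrm{res}_{\infty}\frac{t^{j}q}{p}\,\mathrm{d}t, \label{res}
\end{equation}
and the right side is a form of degree $j$ in $\omega$. If the zeros of $q$
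separate those of $p$, the weights $q/p_{t}^{\prime}$ have one sign. The
separator $q=p_{t}^{\prime}$ shows that the curve is the support of the positive
balanced measure $\sum_{k}\delta(t-t_{k}(\theta))\,\mathrm{d}\theta$.

The eigenvalues of a pencil of Hermitian matrices trace an oscillatory curve,
and all oscillatory curves arise in this way \cite{HV}. We do not use the last
fact, but it suggests how to pass to infinite degree.

\textbf{Definition. }Let $A=(A_{1},A_{2})$ be a pair of bounded self-adjoint
operators in a separable complex Hilbert space $N\neq0$, and let
$A(\theta)=\cos\theta\,A_{1}+\sin\theta\,A_{2}$. The compact set
\[
\mathrm{Z}(A)=\{(\theta,t)\in\mathrm{M}:t\in\spec A(\theta)\}
\]
is called an \textit{oscillatory set}. We denote by $\mathrm{W}(A)$ the closed
convex hull of the points
$(\langle A_{1}v,v\rangle,\langle A_{2}v,v\rangle)$, $|v|=1$.

The support function of $\mathrm{W}(A)$ equals $\max\spec A(\theta)$. If $\ell$
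is a nonconstant affine function, the line $\ell=0$ belongs to $\mathrm{Z}(A)$
exactly when the operator $\ell(A)$ is not invertible. Hence both sets are
covariant under affine maps of the plane.

\begin{proposition}
\label{Pos}For any pair $A$ there is a distribution $f$ supported in
$\mathrm{W}(A)$ such that $\mathrm{R}f$ is a probability measure with support
$\mathrm{Z}(A)$.
\end{proposition}

\textbf{Proof. }We use the Weyl calculus \cite{An}. Take an orthonormal basis
$e_{k}$ and numbers $c_{k}>0$ with sum $1$, and set
\begin{equation}
\varphi(B)=\sum_{k}c_{k}\langle Be_{k},e_{k}\rangle. \label{state}
\end{equation}
Then $\varphi(B)>0$ if $B\geq0$ and $B\neq0$. Write
$\xi A=\xi_{1}A_{1}+\xi_{2}A_{2}$ for $\xi\in\mathbb{C}^{2}$. By the Lie product
formula, the entire function $\varphi(e^{-i\xi A})$ is bounded in modulus by
$\exp\max\spec((\operatorname{Im}\xi)A)$. By the Paley--Wiener--Schwartz theorem
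it is the Fourier transform of a distribution $f$ supported in $\mathrm{W}(A)$.

Comparing Fourier transforms, we see that the image of $f$ under the map
$x\mapsto\langle x,\omega\rangle$ is the probability measure
$\chi\mapsto\varphi(\chi(A(\theta)))$. Therefore
\[
\langle\mathrm{R}f,\psi\rangle=\frac{1}{2\pi}\int_{0}^{2\pi}
\varphi\left(\psi(\theta,A(\theta))\right)\mathrm{d}\theta .
\]
For $\psi\geq0$ the integrand is continuous and nonnegative. It vanishes
identically if and only if $\psi=0$ on $\mathrm{Z}(A)$. $\blacktriangleright$

\textbf{Examples: 1. }If $A_{1}$ and $A_{2}$ commute, $\mathrm{Z}(A)$ is the set
of lines that meet their joint spectrum. For $\dim N=1$ we get the lines through
a point.

\textbf{2. }The matrices
$A_{1}=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$A_{2}=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ give the
tangents to the unit circle. By affine covariance, the tangents to any ellipse
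form an oscillatory set.

\section{Uniqueness for arbitrary acquisition geometry}

\begin{theorem}
\label{Main}For a nonempty compact set $\mathrm{Z}\subset\mathrm{M}$ the
following are equivalent:\newline
(i) $\mathrm{Z}=\supp\mathrm{R}f$ for a compactly supported distribution
$f$;\newline
(ii) $\mathrm{Z}=\supp\mathrm{R}f$ for a compactly supported distribution $f$
with $\mathrm{R}f\geq0$;\newline
(iii) $\mathrm{Z}$ is the support of a balanced measure;\newline
(iv) $\mathrm{Z}$ is an oscillatory set.
\end{theorem}

We postpone the proof to \S 5.

Let $\mathrm{D}\subset\mathbb{R}^{2}$ be compact and convex, and let
$\mathrm{G}\subset\mathrm{M}$ be open. Denote by $\mathrm{E}$ the compact set of
\textit{missing lines}, those that meet $\mathrm{D}$ and do not belong to
$\mathrm{G}$. If $\supp f\subset\mathrm{D}$, knowing $\mathrm{R}f$ on
$\mathrm{G}$ is the same as knowing it on $\mathrm{M}\backslash\mathrm{E}$.

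\begin{corollary}
\label{Un}Distributions $f$ supported in $\mathrm{D}$ are determined by the
restriction of $\mathrm{R}f$ to $\mathrm{G}$ if and only if $\mathrm{E}$
contains no oscillatory set. Otherwise $\mathrm{E}$ contains a largest
oscillatory set $\mathrm{Z}$. In this case the data determine $\mathrm{R}f$ on
$\mathrm{M}\backslash\mathrm{Z}$ and on no larger open set.
\end{corollary}

\textbf{Proof. }If $f\neq0$ has zero data, then $\supp\mathrm{R}f$ is an
oscillatory subset of $\mathrm{E}$ by Theorem \ref{Main}. Conversely, if
$\mathrm{Z}(A)\subset\mathrm{E}$, comparison of support functions gives
$\mathrm{W}(A)\subset\mathrm{D}$. Proposition \ref{Pos} then provides an $f$
supported in $\mathrm{D}$ with zero data and with
$\supp\mathrm{R}f=\mathrm{Z}(A)$.

It remains to find the largest set. Choose a sequence of oscillatory subsets of
$\mathrm{E}$ whose union is dense in the union of all of them. They are the
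supports of balanced probability measures $g_{n}$. The support of the balanced
measure $\sum2^{-n}g_{n}$ is the required set. $\blacktriangleright$

The limited angle, exterior and circular interior problems are classical, see
Natterer \cite{N} and Helgason \cite{He}. Clackdoyle and Defrise \cite{CD}
survey sufficient conditions for truncated projections. Boman \cite{B} proved
that the supporting lines of a bounded convex domain carry a nonzero Radon
transform only if the domain is an ellipse. His work was motivated by the
conjecture that the interior problem is non-unique for all convex domains
(\cite{ABKVY}, Conjecture 7.1). The closest result to ours is due to H\"{a}gg
\cite{H}. He treated the set $\mathrm{G}$ of lines that meet a convex region and
proved that uniqueness fails precisely when an ellipse fits between this region
and the supporting domain. We know of no earlier criterion for a general
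$\mathrm{G}$.

\textbf{Remark. }Let $\chi_{\varepsilon}$ be a radial mollifier of radius
$\varepsilon$. Then $\mathrm{R}(f\ast\chi_{\varepsilon})$ is the convolution of
$\mathrm{R}f$ in the variable $t$ with a function supported in
$[-\varepsilon,\varepsilon]$. So uniqueness fails for smooth functions as soon
as the interior of $\mathrm{E}$ contains an oscillatory set.

\textbf{Example 3. }An oscillatory set contains lines of every direction. This
gives the known uniqueness for limited angle data.

\textbf{4. }Let $\mathrm{D}$ be the unit disc, and let $\mathrm{G}$ contain the
truncated projection $\theta=\theta_{0}$, $|t-t_{0}|\leq r$. If
$\mathrm{Z}(A)\subset\mathrm{E}$, then
$\Vert A^{\prime}(\theta)\Vert=\Vert A(\theta+\pi/2)\Vert\leq1$, so
$\spec A(\theta)$ moves with speed at most $1$. Hence the data determine
$\mathrm{R}f$ in the whole rhombus $|t-t_{0}|+|\theta-\theta_{0}|<r$.

\section{Positivity and reconstruction}

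Since $z^{-j}w^{k}$ is conjugate to $z^{j-k}w^{k}$, formula (\ref{bp}) shows
that the real polynomials on $\mathrm{M}$ with zero back projection are exactly
the functions $\operatorname{Re}\Psi$, $\Psi\in z\mathbb{C}[z,w]$.

\begin{theorem}
\label{Alt}The data on $\mathrm{G}$ determine all distributions supported in
$\mathrm{D}$ if and only if some polynomial $\operatorname{Re}\Psi$,
$\Psi\in z\mathbb{C}[z,w]$, is positive on $\mathrm{E}$. In this case let
$\chi\in C^{\infty}(\mathrm{M})$ vanish near $\mathrm{E}$ and equal $1$ outside
a compact subset of $\{\operatorname{Re}\Psi>0\}$. Then all moments of $f$ are
reconstructed by
\begin{equation}
2^{-k}\binom{k}{j}\left\langle f,\zeta^{k-j}\bar{\zeta}^{j}\right\rangle
=\lim_{s\rightarrow+\infty}\left\langle\chi\mathrm{R}f,\psi_{s}\right\rangle,
\qquad0\leq j\leq k, \label{rec}
\end{equation}
where
\[
\psi_{s}=z^{-j}w^{k}\left[1-\left(1-e^{-s\Psi}\right)^{j+1}\right].
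\]
\end{theorem}

\textbf{Proof. }Suppose that no function $\operatorname{Re}\Psi$ is positive on
$\mathrm{E}$. These functions form a real subspace of $C(\mathrm{E})$ that is
disjoint from the open cone of positive functions. By the Hahn--Banach theorem a
probability measure on $\mathrm{E}$ annihilates them. This measure is balanced,
since $\Psi$ may be replaced by $i\Psi$. By Theorem \ref{Main} and Corollary
\ref{Un} uniqueness fails.

Now let $\operatorname{Re}\Psi>0$ on $\mathrm{E}$. The difference
\[
z^{-j}w^{k}-\psi_{s}=z^{-j}w^{k}\left(1-e^{-s\Psi}\right)^{j+1}
\]
is $z$ times an entire function. By (\ref{bp}) and (\ref{zero}), the left side
of (\ref{rec}) equals $\langle\mathrm{R}f,\psi_{s}\rangle$ for every $s$. On the
support of $1-\chi$ we have $\operatorname{Re}\Psi\geq\delta>0$, so
$(1-\chi)\psi_{s}$ tends to zero with all derivatives. This proves (\ref{rec}).
The distribution $\chi\mathrm{R}f$ is known from the data, and the moments
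determine $f$. $\blacktriangleright$

\textbf{Remark. }The factor $e^{-s\Psi}$ is a quenching function as in
Carleman's formulas \cite{Ai}. If $\int|f|\leq1$ and
$\int_{\mathrm{G}}|\mathrm{R}f|\leq\varepsilon$, the proof bounds the moment by
$C(e^{-\delta s}+\varepsilon e^{Cs})$ for all $s>0$, where $C$ depends on $j,k$
and the geometry. Thus, whenever uniqueness holds, each moment satisfies a
H\"{o}lder estimate in terms of the data.

\section{Proof of the support theorem}

\begin{lemma}
\label{Wold}The support of a nonzero balanced measure is an oscillatory set.
\end{lemma}

The model $w=T+zT^{\ast}$ used below is that of Agler and Young \cite{AY}.
Models of this kind were applied to algebraic curves in \cite{AM},\cite{PS}.

\textbf{Proof. }Let $g$ be the measure, let $K=L_{2}(|g|)$, and let $K_{+}$ be
the closure of $\mathbb{C}[z,w]$ in $K$. Multiplication by $z$ is unitary in
$K$, multiplication by $w$ is bounded, and both preserve $K_{+}$. Since $g$ is
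balanced, $\int v\,\mathrm{d}g=0$ for $v\in zK_{+}$.

The closed subspace $K_{\infty}=\bigcap_{k\geq0}z^{k}K_{+}$ is invariant under
$z$, $z^{-1}$ and $w$. By the Stone--Weierstrass theorem it is invariant under
multiplication by any continuous function $\psi$. If $v\in K_{\infty}$, then
$\psi v\in zK_{+}$, so $\int\psi v\,\mathrm{d}g=0$ for all $\psi$. Hence $v=0$,
and $K_{\infty}=0$. The union of the spaces $z^{-k}K_{+}$ contains all
polynomials on $\mathrm{M}$ and so is dense in $K$. This gives the Wold
decomposition
\[
K_{+}=\bigoplus_{k\geq0}z^{k}N,\qquad K=\bigoplus_{k\in\mathbb{Z}}z^{k}N,
\qquad N=K_{+}\ominus zK_{+}\neq0.
\]

Let $v\in N$ and $h\in K_{+}$. From $\bar{w}=z^{-1}w$ we get
$\langle wv,z^{2}h\rangle=\langle v,zwh\rangle=0$. Therefore $wv=Tv+zSv$, where
$T$ and $S$ are bounded operators in $N$. For $v,v^{\prime}\in N$,
\[
\langle Sv,v^{\prime}\rangle=\langle wv,zv^{\prime}\rangle
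=\langle v,wv^{\prime}\rangle=\langle v,Tv^{\prime}\rangle,
\]
that is, $S=T^{\ast}$. Write $2T=A_{1}+iA_{2}$ with self-adjoint $A_{1},A_{2}$.
Then
\[
T+e^{2i\theta}T^{\ast}=e^{i\theta}A(\theta).
\]

The map $\sum z^{k}v_{k}\mapsto\sum e^{2ik\theta}v_{k}$ is unitary from $K$ onto
$L_{2}([0,\pi],\mathrm{d}\theta/\pi;N)$. Since $w$ commutes with $z$, this map
turns $w$ into multiplication by $e^{i\theta}A(\theta)$. It therefore turns
multiplication by a polynomial $\psi(\theta,t)$ into multiplication by the
operator function $\psi(\theta,A(\theta))$. Uniform approximation on
$\supp g\cup\mathrm{Z}(A)$ extends this statement to all continuous $\psi$.

The function $\psi(\theta,A(\theta))$ is norm continuous in $\theta$. Hence
$\psi$ vanishes on $\supp g$ if and only if $\psi(\theta,A(\theta))=0$ for every
$\theta$, that is, if and only if $\psi$ vanishes on $\mathrm{Z}(A)$. The two
closed sets coincide. $\blacktriangleright$

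\begin{lemma}
\label{Lim}If oscillatory sets $\mathrm{Z}(A^{n})$ converge to a compact set
$\mathrm{Z}$ in the Hausdorff metric, then $\mathrm{Z}$ is oscillatory.
\end{lemma}

\textbf{Proof. }The operators $A_{1}^{n},A_{2}^{n}$ are uniformly bounded,
because their spectra are. Consider the $C^{\ast}$-algebra of bounded sequences
of operators in the corresponding spaces, modulo the sequences that tend to zero
in norm. Let $A_{1},A_{2}$ be the classes of our two sequences. The element
$A(\theta)-t$ is invertible if and only if
\[
\liminf_{n\rightarrow\infty}\dist(t,\spec A^{n}(\theta))>0.
\]
This holds if $(\theta,t)\notin\mathrm{Z}$. If $(\theta,t)\in\mathrm{Z}$, take
points $(\theta_{n},t_{n})\in\mathrm{Z}(A^{n})$ that tend to $(\theta,t)$. Then
\[
\dist(t,\spec A^{n}(\theta))\leq|t-t_{n}|
+\Vert A^{n}(\theta)-A^{n}(\theta_{n})\Vert\rightarrow0.
\]
So the spectra of the elements $A(\theta)$ are the fibres of $\mathrm{Z}$. The
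unital $C^{\ast}$-algebra generated by $A_{1},A_{2}$ is separable. It has a
faithful unital representation in a separable Hilbert space, and such a
representation preserves spectra. $\blacktriangleright$

\textbf{Proof of Theorem \ref{Main}. }Proposition \ref{Pos} gives
(iv)$\Rightarrow$(ii). Statement (ii) implies (i) and, by (\ref{zero}), also
(iii). Lemma \ref{Wold} gives (iii)$\Rightarrow$(iv).

Assume (i), and put $f_{n}=f\ast\chi_{1/n}$ with a radial mollifier. The smooth
densities $\mathrm{R}f_{n}$ are balanced measures supported within distance
$1/n$ of $\mathrm{Z}$. They converge to $\mathrm{R}f$, so any open set that
meets $\mathrm{Z}$ meets $\supp\mathrm{R}f_{n}$ for all large $n$. Thus
$\supp\mathrm{R}f_{n}\rightarrow\mathrm{Z}$ in the Hausdorff metric. Lemmas
\ref{Wold} and \ref{Lim} give (iv). $\blacktriangleright$

\section{Sets of finite degree}

Boman's theorem \cite{B} concerns supports with two lines in each direction. For
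any finite number of lines we get exactly the curves of \S 2.

\begin{theorem}
\label{Fin}Every oscillatory curve is an oscillatory set. Conversely, let
$f\neq0$ have compact support, and suppose that for infinitely many directions
$\supp\mathrm{R}f$ contains at most $m$ lines of that direction. Then
$\supp\mathrm{R}f$ is an oscillatory curve of degree $\leq m$.
\end{theorem}

\textbf{Proof. }The first statement follows from (\ref{res}) and Lemma
\ref{Wold}. For the second, write $\supp\mathrm{R}f=\mathrm{Z}(A)$ and take
$\varphi$ as in (\ref{state}). The determinants
\[
\Delta_{r}(\xi)=\det\left[\varphi\left((\xi A)^{j+k}\right)\right]_{j,k=0}^{r}
\]
are forms in $\xi$. For real $\xi$ they are Gram determinants, and
$\Delta_{r}(\xi)=0$ exactly when $1,\xi A,\dots,(\xi A)^{r}$ are linearly
dependent. By assumption $\Delta_{m}$ vanishes in infinitely many directions,
hence identically. Let $r\leq m$ be the first index with $\Delta_{r}\equiv0$.
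Note that $\Delta_{0}=1$.

Cramer's rule gives
\[
p(\xi,t)=t^{r}+a_{1}(\xi)t^{r-1}+\dots+a_{r}(\xi),
\]
where $a_{k}$ is a real rational function, homogeneous of degree $k$, with
denominator $\Delta_{r-1}$, such that $p(\xi,\xi A)=0$ for real $\xi$ with
$\Delta_{r-1}(\xi)\neq0$. By analytic continuation this holds for all complex
$\xi$ with $\Delta_{r-1}(\xi)\neq0$. For these $\xi$ the lower powers of $\xi A$
are independent, so $p(\xi,\cdot)$ is the minimal polynomial of $\xi A$. Its
zeros form the spectrum of $\xi A$, whence $|a_{k}(\xi)|\leq C|\xi|^{k}$.
Therefore each $a_{k}$ is a polynomial.

For all but finitely many $\theta$, the zeros of $p(\omega,\cdot)$ are real and
simple and form $\spec A(\theta)$, because $A(\theta)$ is self-adjoint. By
continuity, the zero set equals $\spec A(\theta)$ for all $\theta$.
$\blacktriangleright$

\section{A generalization of the ellipse criterion}

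\textbf{Definition. }The \textit{cavity} $\mathrm{H}$ of an oscillatory set
$\mathrm{Z}(A)$ is the open set of points of the plane that lie on no line of
$\mathrm{Z}(A)$.

\begin{lemma}
\label{Sub}To each $x\in\mathrm{H}$ one can assign a closed subspace
$N_{x}\neq0$ of $N$ such that
\begin{equation}
\langle\ell(A)v,v\rangle=\ell(x)|v|^{2},\qquad v\in N_{x}, \label{neut}
\end{equation}
for all affine functions $\ell$, and $N$ is the direct sum of $N_{x}$ and
$N_{y}$ whenever $x\neq y$.
\end{lemma}

\textbf{Proof. }Put $B_{j}=A_{j}-x_{j}$. Every nontrivial real combination $J$
of $B_{1},B_{2}$ is invertible, so $C=B_{1}^{-1}B_{2}$ has no real spectrum. Let
$\Pi_{\pm}$ be its Riesz projections for the upper and lower half-planes, and
let $N_{\pm}$ be their ranges. From $C^{\ast}=B_{1}CB_{1}^{-1}$ we get
$B_{1}\Pi_{\pm}=\Pi_{\mp}^{\ast}B_{1}$, hence $B_{1}N_{\pm}\perp N_{\pm}$. Since
$B_{2}=B_{1}C$ and $C$ preserves $N_{\pm}$, we have $JN_{\pm}\perp N_{\pm}$ for
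every $J$.

Set $N_{x}=N_{+}$. Then (\ref{neut}) holds. Suppose that $Jv\perp N_{+}$, and
write $v=v_{+}+v_{-}$ with $v_{\pm}\in N_{\pm}$. The vector $Jv_{-}$ is
orthogonal to both $N_{+}$ and $N_{-}$, so $v_{-}=0$. As $J$ is invertible, this
proves
\begin{equation}
JN_{x}=N_{x}^{\perp}. \label{lag}
\end{equation}
In particular $N_{x}\neq0$.

For unit vectors $u\in N_{x}$ and $v\in N_{y}$, (\ref{neut}) gives
$|x_{j}-y_{j}|\leq2\Vert A_{j}\Vert\,|u-v|$. So for $x\neq y$ the two subspaces
make a positive angle, and their sum is direct and closed. Let $J=\ell(A)$,
where $\ell=0$ is the line through $x$ and $y$. By (\ref{lag}) the orthogonal
complement of the sum equals $J(N_{x}\cap N_{y})=0$. $\blacktriangleright$

Below an ellipse means a closed solid ellipse.

\begin{theorem}
\label{Cav}The cavity $\mathrm{H}$ is convex. If it is not empty, there is an
ellipse $\mathrm{Q}$ such that $\mathrm{H}\subset\mathrm{Q}\subset\mathrm{W}(A)$.
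\end{theorem}

The six contact points and the diagonal dominance in the proof are familiar from
the theory of positive semidefinite rank \cite{KRR},\cite{GG}.

\textbf{Proof. }A line that meets the segment between $x,y\in\mathrm{H}$ either
contains one of these points, or has an equation $\ell=0$ with
$\ell(x)>0>\ell(y)$. In the second case, for $u\in N_{x}$ and $v\in N_{y}$,
\[
\operatorname{Re}\langle\ell(A)(u+v),u-v\rangle=\ell(x)|u|^{2}-\ell(y)|v|^{2}.
\]
So the self-adjoint operator $\ell(A)$ satisfies $|\ell(A)h|\geq c|h|$ for all
$h\in N$ with some $c>0$, and it is invertible. In neither case does the line
belong to $\mathrm{Z}(A)$. This proves convexity.

Let $\mathrm{H}$ be nonempty. By (\ref{neut}),
$\mathrm{H}\subset\mathrm{W}=\mathrm{W}(A)$. Dilate $\mathrm{W}$ about an
interior point by the least factor $\lambda\geq1$ for which an ellipse
$\mathrm{Q}$ fits between $\mathrm{H}$ and the dilated set
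$\mathrm{W}^{\prime}$. The least factor exists by compactness. Suppose that
$\lambda>1$. After an affine change of variables $\mathrm{Q}$ is the unit disc.
The contact sets
\[
\mathrm{C}_{1}=\partial\mathrm{Q}\cap\overline{\mathrm{H}},\qquad
\mathrm{C}_{2}=\partial\mathrm{Q}\cap\partial\mathrm{W}^{\prime}
\]
are compact, and they are disjoint because $\mathrm{W}$ lies in the interior of
$\mathrm{W}^{\prime}$.

If these sets alternate at most four times around the circle, some product $r$
of at most two affine functions is positive on $\mathrm{C}_{1}$ and negative on
$\mathrm{C}_{2}$. For small $\varepsilon>0$ the ellipse
$|x|^{2}\leq1+\varepsilon r(x)$ then contains $\mathrm{H}$ and lies in the
interior of $\mathrm{W}^{\prime}$, contrary to the choice of $\lambda$. Hence
there are points $x^{i}\in\mathrm{C}_{1}$ and $y^{i}\in\mathrm{C}_{2}$ in the
cyclic order $x^{1},y^{3},x^{2},y^{1},x^{3},y^{2}$.

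The tangent to the circle at $y^{i}$ supports $\mathrm{W}^{\prime}$. So
$\ell_{i}(x)=2-2\langle x,y^{i}\rangle$ is positive on $\mathrm{W}$, and
$\ell_{i}(x^{j})=|x^{j}-y^{i}|^{2}$. Let $d_{i}$ be the side of the triangle
$x^{1}x^{2}x^{3}$ opposite to $x^{i}$. By Ptolemy's theorem,
\[
d_{i}\sqrt{\ell_{i}(x^{i})}=\sum_{j\neq i}d_{j}\sqrt{\ell_{i}(x^{j})}.
\]
Increase slightly the value of the affine function $\ell_{i}$ at $x^{i}$,
keeping its values at the other two vertices. It remains positive on
$\mathrm{W}$. Then move the three vertices slightly into $\mathrm{H}$. We obtain
\begin{equation}
d_{i}\sqrt{\ell_{i}(x^{i})}>\sum_{j\neq i}d_{j}\sqrt{\ell_{i}(x^{j})},
\qquad i=1,2,3. \label{dom}
\end{equation}

By Lemma \ref{Sub} there are vectors $v_{j}\in N_{x^{j}}$, not all zero, with
$v_{1}+v_{2}+v_{3}=0$. Since $\ell_{i}(A)\geq0$, the function
$\langle\ell_{i}(A)v,v\rangle^{1/2}$ is a seminorm. The triangle inequality and
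(\ref{neut}) give
\[
|v_{i}|\sqrt{\ell_{i}(x^{i})}\leq\sum_{j\neq i}|v_{j}|\sqrt{\ell_{i}(x^{j})}.
\]
For the index $i$ that maximizes $|v_{i}|/d_{i}$ this contradicts (\ref{dom}).
Hence $\lambda=1$. $\blacktriangleright$

\begin{corollary}
\label{Int}Let $\mathrm{U}\subset\mathbb{R}^{2}$ be any nonempty open set. If
$f$ has compact support and $\mathrm{R}f$ vanishes on the lines that meet
$\mathrm{U}$, then it vanishes on the lines that meet the convex hull of
$\mathrm{U}$. A nonzero distribution $f$ of this kind with support in
$\mathrm{D}$ exists if and only if
$\mathrm{U}\subset\mathrm{Q}\subset\mathrm{D}$ for some ellipse $\mathrm{Q}$.
\end{corollary}

\textbf{Proof. }If $f\neq0$, then $\supp\mathrm{R}f=\mathrm{Z}(A)$ for some $A$,
and $\mathrm{U}$ lies in the cavity. Also $\mathrm{W}(A)\subset\mathrm{D}$ if
$\supp f\subset\mathrm{D}$. Now apply Theorem \ref{Cav}. Conversely, the
tangents to $\mathrm{Q}$ meet $\mathrm{D}$ and miss $\mathrm{U}$, so Corollary
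\ref{Un} applies. $\blacktriangleright$

For convex $\mathrm{U}$ and smooth or integrable functions, the ellipse
criterion is the theorem of H\"{a}gg \cite{H}.

\textbf{Example 5. }Let $\mathrm{D}$ be a triangle, and let $\mathrm{U}$ be the
union of three arbitrarily small discs centered at the points with barycentric
coordinates $(a,b,b)$, $(b,a,b)$, $(b,b,a)$, where $2/3<a<1$. Then
$\sqrt{a}>2\sqrt{b}$, so (\ref{dom}) holds with $d_{i}=1$ and with the
barycentric coordinates as $\ell_{i}$. The last step in the proof of Theorem
\ref{Cav} shows that the lines meeting $\mathrm{U}$ determine every distribution
supported in $\mathrm{D}$.

\section{Non-algebraic case}

In the interior problem, curves of degree two detect every failure of
uniqueness. For general data, even curves of all finite degrees are not enough.
Compare Alexander's compact subset of the torus whose polynomial hull has no
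analytic structure \cite{Al}. In the following example the curves are excluded
from a whole neighborhood of the support.

\begin{theorem}
\label{Inf}There is an open set $\mathrm{V}\subset\mathrm{M}$ that contains no
oscillatory curve, but contains $\supp\mathrm{R}f$ for a smooth compactly
supported function $f\neq0$.
\end{theorem}

We build a periodic operator function whose spectrum has two bands and a branch
that runs from the lower band to the upper one. Finitely many periodic
eigenvalues cannot use this branch, and the two bands alone are incompatible
with (\ref{res}).

\textbf{Proof. }\textit{Step 1: two matrix functions. }Let
\[
\kappa(u)=\frac{\sin^{2}u}{\pi u^{2}},\qquad
\sigma(u)=\int_{-\infty}^{u}\kappa(s)\,\mathrm{d}s.
\]
These functions are entire, and their Fourier transforms are supported in
$[-2,2]$. On the real axis $0\leq\kappa<1/3$ and $0<\sigma<1$, and
$\sigma(+\infty)=1$. The nonconstant meromorphic function $\sigma/\kappa$ has
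dense range. Choose $u_{0}\in\mathbb{C}$ such that $\kappa(u_{0})\neq0$,
$(\sigma/\kappa)^{\prime}(u_{0})\neq0$, and
$\gamma=-\sigma(u_{0})/\kappa(u_{0})$ is a non-real number with $|\gamma|<1$.
Put
\[
d=\sigma+\gamma\kappa,\qquad
Y_{0}(u)=\begin{pmatrix}\sigma&d\\ \bar{d}&\sigma\end{pmatrix},
\qquad u\in\mathbb{R}.
\]
The eigenvalues of $Y_{0}$ are $\lambda_{\pm}=\sigma\pm|d|$. They satisfy
$|\lambda_{-}|<1/3$ and $0<\lambda_{+}<7/3$. Both tend to $0$ at $-\infty$,
while $\lambda_{-}\rightarrow0$ and $\lambda_{+}\rightarrow2$ at $+\infty$.
Since $d$ has no real zeros, $\lambda_{+}-\lambda_{-}$ has a positive lower
bound on each half-line $u\geq-r$.

The entire function $(\sigma+\gamma\kappa)(\sigma+\bar{\gamma}\kappa)$ equals
$|d|^{2}$ on the real axis and has a simple zero at $u_{0}$. Consequently
\textit{$\lambda_{-}$ does not extend to an entire function}.

Let $Y_{1}(u)$ be the orthogonal sum of countably many copies of the
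$3\times3$ matrix $Y_{0}(u)\oplus4$, and let $Y_{2}(u)=4-Y_{1}(-u)$. Both
functions have norm limits at $\pm\infty$. The operators $Y_{1}(+\infty)$ and
$Y_{2}(-\infty)$ have spectrum $\{0,2,4\}$. The operators $Y_{2}(+\infty)$ and
$Y_{1}(-\infty)$ have spectrum $\{0,4\}$. All multiplicities are infinite, so in
each pair the operators are unitarily equivalent. Choose bounded self-adjoint
$S_{1},S_{2}$ with
\[
e^{iS_{1}}Y_{1}(+\infty)e^{-iS_{1}}=Y_{2}(-\infty),\qquad
e^{iS_{2}}Y_{2}(+\infty)e^{-iS_{2}}=Y_{1}(-\infty).
\]

\textit{Step 2: a trigonometric polynomial. }For a large integer $L$, put
$U_{j}(u)=\exp\left(i(u+L)S_{j}/(2L)\right)$. Define a function $X$ of period
$4L$ by
\[
X(u)=U_{1}(u)Y_{1}(u)U_{1}(u)^{\ast},\qquad
X(u+2L)=U_{2}(u)Y_{2}(u)U_{2}(u)^{\ast}
\]
for $-L\leq u<L$. For these $u$,
\begin{align}
\spec X(u)&=\{\lambda_{-}(u),\ \lambda_{+}(u),\ 4\},\label{s1}\\
\spec X(u+2L)&=\{0,\ 4-\lambda_{+}(-u),\ 4-\lambda_{-}(-u)\}.\label{s2}
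\end{align}
Below $o(1)$ refers to $L\rightarrow\infty$.

Take a real Schwartz function $\rho$ whose Fourier transform equals $1$ near
$[-2,2]$ and vanishes outside $[-3,3]$. Convolution with $\rho$ reproduces
$Y_{1}$, $Y_{2}$, their translates and their conjugates by constant unitary
operators. The jumps of $X$ are $o(1)$ and $U_{j}^{\prime}=O(1/L)$. So on every
interval of a fixed length, $X$ differs from one of these reproduced functions
by $o(1)$, uniformly in the position of the interval. All the functions are
uniformly bounded. Therefore the self-adjoint function $Y=\rho\ast X$ satisfies
$\sup\Vert Y-X\Vert=o(1)$.

Set $u=4L\theta/\pi$. As a function of $\theta$, $Y$ is a $\pi$-periodic
trigonometric polynomial of degree at most $12L/\pi<4L$. For large $L$ its
spectrum lies in $[-1,5]$.

\textit{Step 3: the set of lines. }Let $P$ be $6$ times the Chebyshev polynomial
of degree $4L$. It is even, and $P(t)-y$ has $4L$ simple real zeros for $|y|<6$.
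Let $\nu_{\theta}$ be the spectral measure of $Y(u)$ for a fixed unit vector
$e$. Define a positive measure $g$ on $\mathrm{M}$ by
\[
\int\psi\,\mathrm{d}g=\int_{0}^{2\pi}\!\!\int\sum_{P(t)=y}\psi(\theta,t)\,
\mathrm{d}\nu_{\theta}(y)\,\mathrm{d}\theta .
\]
As in (\ref{res}),
\[
\sum_{P(t)=y}t^{j}=-\mathrm{res}_{\infty}
\frac{t^{j}P^{\prime}(t)}{P(t)-y}\,\mathrm{d}t .
\]
Expansion in powers of $y/P$ shows that this is a polynomial in $y$ of degree at
most $j/(4L)$. The integral
$\int y^{l}\mathrm{d}\nu_{\theta}=\langle Y^{l}e,e\rangle$ is a trigonometric
polynomial of degree at most $4Ll$. So the $j$th moment of $g$ in $t$ has degree
at most $j$, and $g$ is balanced. Its support is thus an oscillatory subset of
the open set
\[
\mathrm{V}_{L}=\left\{(\theta,t):
\dist\left(P(t),\spec Y(4L\theta/\pi)\right)<1/L\right\}.
\]
Proposition \ref{Pos} and a radial mollifier give a smooth compactly supported
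$f\neq0$ with $\supp\mathrm{R}f\subset\mathrm{V}_{L}$.

\textit{Step 4: absence of curves. }Suppose that for arbitrarily large $L$ the
set $\mathrm{V}_{L}$ contains an oscillatory curve, with zeros
$t_{1}(\theta)\leq\dots\leq t_{m}(\theta)$. The degree $m$ may depend on $L$.
The functions $y_{k}(u)=P(t_{k}(\theta))$ are continuous and have period $8L$.
They stay within $o(1)$ of $\spec X(u)$, uniformly in $k$ and $u$.

At the points $u_{n}=-L+4Ln$, $n\in\mathbb{Z}$, each $y_{k}$ is close to $0$ or
to $4$. The point $4$ in (\ref{s1}) and the point $0$ in (\ref{s2}) are at
distance greater than $1$ from the rest of the spectrum. If $y_{k}(u_{n})$ is
close to $4$, then so is $y_{k}(u_{n}+2L)$. The function cannot reach $0$ during
the next half-period, so $y_{k}(u_{n+1})$ is close to $4$ as well. By
periodicity, $y_{k}$ is either close to $4$ at all the points $u_{n}$, or close
to $0$ at all of them. Call it upper or lower accordingly.

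An upper function equals $4+o(1)$ on $[-L,L]$, and a lower function equals
$o(1)$ on $[L,3L]$. Fix $r>0$. Follow an upper function forward, and a lower one
backward, from the point $L$. The lower bound for $\lambda_{+}-\lambda_{-}$ on
$[-r,\infty)$ prevents a change of branch. For $|u|\leq r$ we get
\begin{align*}
y_{k}(u+2L)&=4-\lambda_{-}(-u)+o(1)&&\text{if }y_{k}\text{ is upper},\\
y_{k}(u)&=\lambda_{-}(u)+o(1)&&\text{if }y_{k}\text{ is lower}.
\end{align*}

Pass to a sequence of $L$ along which the proportion of lower functions tends to
a limit $\alpha$. The mean $F_{L}=m^{-1}\sum y_{k}$ then satisfies
\[
F_{L}(u)\rightarrow\alpha\lambda_{-}(u)+4(1-\alpha),\qquad
F_{L}(u+2L)\rightarrow(1-\alpha)\left(4-\lambda_{-}(-u)\right)
\]
for every real $u$. By (\ref{res}) with $q=p_{t}^{\prime}$, $F_{L}$ is a
trigonometric polynomial in $\theta$ of degree at most $4L$. It is bounded by
$5$ on the real axis, so $|F_{L}(u)|\leq5e^{\pi|\operatorname{Im}u|}$ for
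complex $u$. By Montel's theorem both limits extend to entire functions. Since
$\alpha$ and $1-\alpha$ are not both zero, $\lambda_{-}$ extends to an entire
function, contrary to Step 1. Hence we may take $\mathrm{V}=\mathrm{V}_{L}$ for
any sufficiently large $L$. $\blacktriangleright$

\end{document}
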